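\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem*{not*}{\bf Notation}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nlc}{Nlc}

\title[Secant chains, superrigidity and K-stability]
{A short proof of birational superrigidity and K-stability
for projectively normal Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's theorem that birational superrigidity and
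K-stability hold for a projectively normal Fano $n$-fold of index $1$ in
$\P^{n+r}$ as soon as $n\geq 10r$. The main estimate comes from B\'ezout's
theorem on a variety of chains of secant lines.
\end{abstract}

\maketitle

\section{Introduction}
A Fano manifold of Picard number $1$ is {\it birationally superrigid} when
isomorphisms are its only birational maps to total spaces of Mori fiber spaces.
This is a strong form of non-rationality. A Fano manifold is {\it K-stable} when
all of its non-trivial normal test configurations have positive Donaldson-Futaki
invariant, and it then carries a K\"ahler-Einstein metric. Each property can be
established by bounding the singularities of pluri-anticanonical systems.

For smooth hypersurfaces of index $1$, the study of superrigidity began with
Iskovskih-Manin \cite{IM} and was completed by de Fernex \cite{dF}; Koll\'ar
\cite{K2} gives the history and a streamlined proof. Zhuang \cite{Z} obtained
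both properties for smooth complete intersections of index $1$ and small
codimension, using a criterion of Stibitz-Zhuang \cite{SZ} (see \cite{CDD, H} for
recent work on K-stability of other complete intersections). Suzuki then showed
that projective normality is enough. Our aim is a simpler proof of his result:

\begin{thm}[\cite{S2}, Theorem 1.1]\label{main}
Let $X\subset\P^{n+r}$ be an $n$-dimensional Fano manifold of index $1$. If $X$ is
projectively normal and $n\geq 10r$, then $X$ is birationally superrigid and
K-stable.
\end{thm}

\begin{rem}
Hartshorne's conjecture on complete intersections would reduce Theorem \ref{main}
to Zhuang's theorem. To our knowledge it is still open in this range; see
\cite{Fe} for varieties of small degree.
\end{rem}

Most of the work in \cite{S2} goes into extending the multiplicity bounds of
Pukhlikov \cite[Proposition 5]{P}, Cheltsov \cite[Lemma 13]{C} and Suzuki
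\cite[Proposition 2.1]{S1}. A subvariety of $X$ is moved by repeatedly taking a
cone with a general vertex and passing to the residual intersection with $X$.
One must show that the ramification loci of the projections meet all subvarieties
of large dimension, which uses theorems of Fulton-Hansen, Zak and Barth-Larsen.
One must also compute the degrees of the residual cycles by Fulton's residual
intersection formula, control their position, and count their intersection points
with the original subvariety.

We keep the idea of iterated cones, but we put all choices of vertices into one
family, which is a tower of smooth morphisms. We then work on the generic fiber
over the set of vertices that actually occur. A dimension count shows that this
fiber is large enough, and its degree cancels from the final inequality. None of
the steps just listed is needed, and the resulting estimate
(Proposition \ref{key}) has no hypothesis on the codimension or on ramification
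loci.

The rest of the argument follows the strategy of de Fernex \cite{dF} and Zhuang
\cite{Z}: double the boundary, cut by hyperplanes, and apply Nadel vanishing. We
prove directly one inequality which serves for both superrigidity and
K-stability. We therefore do not invoke Zhuang's estimate
\cite[Corollary 1.8]{Z}, a separate bound on the non-canonical locus, or Birkar's
theorem \cite[Theorem 1.5]{B}, all of which enter in \cite{S2}. As there, we
conclude by the criteria of Noether-Fano and Stibitz-Zhuang. The Barth-Larsen
theorem is used only for the Picard group.

Section $2$ constructs the family of chains. Section $3$ uses it to bound the
non-log-canonical locus. Section $4$ deduces Theorem \ref{main}. We work over
$\C$, and varieties are irreducible and reduced.

\begin{not*}
Let $X$ be a smooth variety, $\fa\subset\cO_X$ a non-zero ideal sheaf, and $c>0$
a rational number.
\begin{itemize}
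\item $A_X(E)$ is the log discrepancy of a prime divisor $E$ over $X$. It is at
least $2$ if $E$ is exceptional.
\item The pair $(X,\fa^c)$ is log canonical, or lc, at $x$ if
$c\cdot\ord_E(\fa)\leq A_X(E)$ whenever the center of $E$ contains $x$. It is klt
at $x$ if these inequalities are strict. The closed set of points where it is not
lc is written $\Nlc(X,\fa^c)$.
\item The pair is canonical if $c\cdot\ord_E(\fa)\leq A_X(E)-1$ for all
exceptional $E$.
\item These terms apply to linear systems through their base ideals, and to
effective $\Q$-divisors and products $\fa_1^{c_1}\fa_2^{c_2}$ by clearing
denominators.
\item $\cJ(X,\fa^c)$ is the multiplier ideal. A germ $h$ at $x$ belongs to it if
and only if $\ord_E(h)>c\cdot\ord_E(\fa)-A_X(E)$ whenever the center of $E$
contains $x$.
\end{itemize}
General references are \cite{K1} and \cite[Chapter 9]{L}.
\end{not*}

\section{Chains of secant lines}
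In this section $X\subset\P^N$ is a smooth projective variety, other than a linear
subspace, of dimension $n$ and codimension $r$. Put $V=\C^{N+1}$. Let
$\widehat X\subset V$ be the affine cone over $X$, let $I$ be its ideal, and put
$U=V\setminus\widehat X$. For a closed subset $Z\subset X$, we write $Z^\circ$ for
its affine cone with the origin removed.

For $F\in I$, the difference quotient
\[
\delta F(x,t,p)=\frac{F(x+tp)-F(x)}{t}
\]
is a polynomial on $V\times\A^1\times V$. Let $B\subset X^\circ\times\A^1\times U$
be the closed subscheme defined by all the $\delta F$. For $t\neq0$ the equations
say that $x+tp\in\widehat X$, and for $t=0$ they say that $p\in T_x\widehat X$.
(Thus $B$ is an open part of the deformation to the normal cone of the diagonal of
$X^\circ$; compare \cite[Chapter 5]{F}.) Since $p\notin\widehat X$, we have
$x+tp\in X^\circ$ at every point of $B$.

\begin{lem}\label{step}
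The projection $B\rightarrow X^\circ\times\A^1$ is smooth and surjective, with
irreducible fibers of dimension $n+1$.
\end{lem}
\begin{proof}
Fix a point $(x,t,p)\in B$. Choose $F_1,\dots,F_r\in I$ which generate $I$ near the
smooth point $x+tp$ of $\widehat X$. On the variety $X^\circ\times\A^1\times U$ we
have $t\cdot\delta F=F(x+tp)$. Hence a local relation $F=\sum a_jF_j$ gives
$\delta F=\sum a_j(x+tp)\,\delta F_j$, so $\delta F_1,\dots,\delta F_r$ define $B$
near our point. Their Jacobian matrix with respect to $p$ is that of
$F_1,\dots,F_r$ at $x+tp$, which has rank $r$. The projection is therefore smooth
of relative dimension $n+1$.

The fiber over $(x,t)$ is the intersection of $U$ with $t^{-1}(\widehat X-x)$ if
$t\neq0$, and with $T_x\widehat X$ if $t=0$. Each of these two varieties has
dimension $n+1$ and is smooth at the origin. The cone $\widehat X$ has the same
dimension and is singular at the origin, because $X$ is not linear. So neither is
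contained in $\widehat X$, and the fiber is non-empty and irreducible.
\end{proof}

Now fix a closed subvariety $Z\subset X$ and an integer $s\geq1$. We write a point
of $\P^{N+s}\times U^s$ as $([z:t_1:\dots:t_s],p_1,\dots,p_s)$ with $z\in V$, and
set
\[
x_0=z,\qquad x_i=x_{i-1}+t_ip_i\quad(1\leq i\leq s).
\]
Let $W\subset\P^{N+s}\times U^s$ be the closed subscheme defined by the equations
of $Z$ in the variable $z$, together with
\[
\delta F(x_{i-1},t_i,p_i)=0\qquad(F\in I\text{ homogeneous},\ 1\leq i\leq s).
\]
These equations are homogeneous in $(z,t_1,\dots,t_s)$. Let $T\subset W$ be the
subscheme $t_1=\dots=t_s=0$, and let $\cO_W(1)$ be the pull-back of
$\cO_{\P^{N+s}}(1)$.

\begin{lem}\label{chain}
The following hold.
\begin{enumerate}
\item[(i)] $W$ is a variety of dimension $\dim Z+s(n+2)$, and $[x_s]$ defines a
morphism $g\colon W\rightarrow X$ with $g^*\cO_X(1)=\cO_W(1)$.
\item[(ii)] $T$ is a subvariety of codimension $s$ which meets the smooth locus of
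$W$, and $g(T)=Z$.
\item[(iii)] If $S\subset X$ is closed of codimension $\geq s$, then so is
$g^{-1}(S)\subset W$.
\end{enumerate}
\end{lem}
\begin{proof}
At a point of $W$, the identity
$F(x_i)=F(x_{i-1})+t_i\,\delta F(x_{i-1},t_i,p_i)$ shows that every $x_i$ lies in
$\widehat X$. Moreover $z\neq0$: otherwise the first non-zero $t_j$ would give
$x_j=t_jp_j\notin\widehat X$. By induction, $(x_{i-1},t_i,p_i)\in B$ and
$x_i\in X^\circ$ for all $i$. In particular $g$ is a morphism, and it is given by
linear forms in $(z,t_1,\dots,t_s)$.

Let $W^\circ\subset V\times\A^s\times U^s$ be the $\C^*$-bundle over $W$ given by
the homogeneous coordinates. By the previous paragraph, the projection
\[
W^\circ\rightarrow Z^\circ\times\A^s
\]
is a composite of $s$ base changes of $B\rightarrow X^\circ\times\A^1$, the $i$-th
being taken along $(x_{i-1},t_i)$. By Lemma \ref{step}, it is smooth and surjective
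with irreducible fibers of dimension $s(n+1)$. As $T$ corresponds to the inverse
image of $Z^\circ\times\{0\}$, we obtain (i) and (ii).

Since $T$ has codimension $s$, it suffices to check (iii) in the fiber over a point
$(z,t_1,\dots,t_s)$ at which some $t_j$ is non-zero. Take the last such $j$, so
that $x_s=x_j$. A point of the fiber is given by choosing $p_1,\dots,p_s$ in turn,
each in a variety of dimension $n+1$. The condition $x_s\in S^\circ$ confines $p_j$
to $t_j^{-1}(S^\circ-x_{j-1})$, which has dimension at most $n+1-s$. This proves
(iii).
\end{proof}

\section{Bounds for the non-log-canonical locus}
The following estimate is the heart of the proof.

\begin{prop}\label{key}
Let $X\subset\P^N$ be a smooth projective variety of codimension $r$ which is not a
linear subspace, and let $m,s\geq1$. Let $\fa\subset\cO_X$ be the ideal generated
by sections $f_1,\dots,f_s\in H^0(X,\cO_X(m))$ whose common zero locus has
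codimension $s$. Then
\[
\dim\Nlc(X,\fa^{s/m})<rs.
\]
\end{prop}

\begin{rem}
For $s\leq2$, such bounds are derived from multiplicity bounds for cycles in
\cite{Z} for complete intersections, and in \cite{S2} under a condition on
ramification loci. The fibers of $W\rightarrow U^s$ play the role of the iterated
residual intersections of \cite{P, S1, S2}, with vertices $[p_1],\dots,[p_s]$. The
coordinates $t_i$ correspond to Suzuki's device of lifting each cone to
$\P^{N+1}$. Here $W$ is not required to dominate $U^s$.
\end{rem}

We use two local results. The first is a form of inversion of adjunction.

\begin{thm}[\cite{L}, Section 9.5.A]\label{adj}
Let $g\colon Y\rightarrow X$ be a morphism of smooth varieties, and let
$\fa\subset\cO_X$ be an ideal with $\fa\cO_Y\neq0$. If $(Y,(\fa\cO_Y)^c)$ is lc at
$y$, then $(X,\fa^c)$ is lc at $g(y)$.
\end{thm}

This is often stated for embeddings; the general case follows by applying that one
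to the graph $Y\subset Y\times X$.

\begin{thm}[\cite{dFEM}, Theorem 0.1]\label{mult}
Let $\fb$ be an ideal sheaf on a smooth variety $Y$, and let $T$ be an irreducible
component of its zero locus, of codimension $s$. If the Samuel multiplicity of
$\fb\cO_{Y,T}$ is at most $m^s$, then $(Y,\fb^{s/m})$ is lc at a general point of
$T$.
\end{thm}

For Theorem \ref{main} we need only the trivial case $s=1$ and the case $s=2$,
which is due to Corti \cite[Theorem 3.1]{Co}.

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $\Nlc(X,\fa^{s/m})$ contains a closed subvariety $Z$ of dimension
$\geq rs$. Form $W$, $T$ and $g$ as in Section $2$. All the $f_i$ vanish on $Z$. By
Lemma \ref{chain}, the common zero locus of the sections $g^*f_i$ of $\cO_W(m)$ has
codimension $s$, and $T$ is one of its components. Let $e$ be the Samuel
multiplicity of $\fa\cO_{W,T}$.

Let $K$ be the function field of the image of $W\rightarrow U^s$, and let
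$R\subset\P^{N+s}_K$ be the generic fiber of $W$ over this image. It is a
projective variety over $K$. With $n=\dim X$, we have
\[
\dim R\geq\dim Z+s(n+2)-s(n+r+1)=\dim Z-rs+s\geq s.
\]
The $s$ linear forms $t_1,\dots,t_s$ therefore have a common zero on $R$. In other
words, the generic fiber $T_K$ of $T$ is non-empty. Passing to the generic fiber
does not change local rings. Hence $T_K$ is a subvariety of $R$ with
$\cO_{R,T_K}=\cO_{W,T}$, and the common zero locus of the $g^*f_i$ on $R$ has
codimension $s$.

We apply B\'ezout's theorem on $R$ twice. The $t_i$ cut out $T_K$ with multiplicity
one, so $\deg T_K=\deg R$. The $g^*f_i$ cut out an effective cycle of degree
$m^s\deg R$, in which $T_K$ has coefficient $e$. Thus
\[
e\cdot\deg R=e\cdot\deg T_K\leq m^s\cdot\deg R,
\]
and $e\leq m^s$.

By Theorem \ref{mult}, applied on the smooth locus of $W$, the pair
$(W,(\fa\cO_W)^{s/m})$ is lc at a general point $w\in T$. By Theorem \ref{adj}, the
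pair $(X,\fa^{s/m})$ is lc at $g(w)\in Z$. This contradicts the choice of $Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}
As in \cite[Theorem 4.1]{S2}, normality is needed in one degree only.

\begin{thm}\label{main'}
Let $X\subset\P^{n+r}$ be an $n$-dimensional Fano manifold of index $1$ with
$n\geq10r$. If every section of $\cO_X(2r)$ extends to $\P^{n+r}$, then $X$ is
birationally superrigid and K-stable.
\end{thm}

Such an $X$ is not a linear subspace, so $r\geq1$ and $n\geq r+2$. In this range
the Barth-Larsen theorem \cite[Section 3.2]{L} gives $\Pic(X)=\Z H$, where $H$ is
the hyperplane class. Thus $-K_X\sim H$. We recall the global results to be used.

\begin{thm}[Nadel vanishing; \cite{L}, Section 9.4]\label{nadel}
Let $\fb$ be a non-zero ideal sheaf on a smooth projective variety $Y$. Let $L$ and
$M$ be divisors such that $\fb\otimes\cO_Y(M)$ is globally generated and
$L-K_Y-cM$ is ample. Then $H^1(Y,\cJ(Y,\fb^c)\otimes\cO_Y(L))=0$.
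\end{thm}

\begin{thm}\label{criteria}
Let $X$ be a Fano manifold of Picard number $1$.
\begin{enumerate}
\item[(i)] {\rm (Noether-Fano; \cite[Theorem 1.26]{CS})} If $(X,\frac1m\cM)$ is
canonical for every $m\geq1$ and every movable linear system
$\cM\subset|-mK_X|$, then $X$ is birationally superrigid.
\item[(ii)] {\rm (Stibitz-Zhuang \cite{SZ}, as stated in \cite[Theorem 1.4]{Z})} If
$X$ is birationally superrigid and $(X,\frac12D)$ is klt for every effective
$\Q$-divisor $D\sim_\Q-K_X$, then $X$ is K-stable.
\end{enumerate}
\end{thm}

Two lemmas will bound the colength of a multiplier ideal from above and from
below. Both are variants of computations in \cite[Section 3]{Z}; the second
corresponds to Zhuang's count of the vertices of the unit cube.

\begin{lem}\label{upper}
Let $X$ be as in Theorem \ref{main'}, and let $Y\subset X$ be a proper intersection
of $X$ with $2r-1$ hyperplanes. Then $h^0(Y,\cO_Y(2r))<2^{n-2r-1}$.
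\end{lem}
\begin{proof}
Kodaira vanishing gives $H^i(X,\cO_X(2r-i))=0$ for $1\leq i\leq2r-1$. By the Koszul
complex, every section of $\cO_Y(2r)$ extends to $X$, and hence to $\P^{n+r}$. Since
$Y$ lies in a linear subspace of dimension $n-r+1$, we get
\[
h^0(Y,\cO_Y(2r))\leq\binom{n+r+1}{2r}.
\]
Increasing $n$ by one multiplies the right side by $\frac{n+r+2}{n-r+2}<2$. So it
remains to check that $\binom{11r+1}{2r}<2^{8r-1}$. For $r=1,2$ this reads $66<2^7$
and $8855<2^{15}$. For $r\geq3$, the binomial expansion of $(1+4)^{11r+1}$ gives
\[
\binom{11r+1}{2r}\leq\frac{5^{11r+1}}{4^{9r+1}}<\frac54\cdot187^r
<\frac12\cdot256^r,
\]
because $5^{11}/4^9<187$ and $(256/187)^3>5/2$.
\end{proof}

\begin{lem}\label{lower}
If a non-zero polynomial $h\in\C[u_1,\dots,u_d]$ has degree at most $1$ in each
variable, then $(\A^d,(h))$ is lc at the origin.
\end{lem}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. If $u_d$ does not divide $h$,
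we restrict to $u_d=0$ and apply Theorem \ref{adj}. Otherwise $h=u_dh'$ with
$h'\in\C[u_1,\dots,u_{d-1}]$, and $(\A^{d-1},(h'))$ is lc at the origin. The product
of a log resolution of $h'$ with $\A^1$ is a log resolution of $h$. It has the same
orders of vanishing and discrepancies, apart from the new divisor $u_d=0$, which
has coefficient $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main'}]
Let $\fa=(f_1,\dots,f_s)$ and $m$ be as in Proposition \ref{key}, with
$s\in\{1,2\}$. We claim that
\begin{equation}\label{claim}
\frac sm\ord_E(\fa)\leq2A_X(E)-2
\quad\text{for every exceptional prime divisor $E$ over $X$.}
\end{equation}
Suppose that this fails for some $E$. Choose a rational number $0<c<s/m$ with
\begin{equation}\label{bad}
c\cdot\ord_E(\fa)>2A_X(E)-2.
\end{equation}

\medskip\noindent
{\it Step} $1$: We pass to a linear section.
Since $2A_X(E)-2\geq A_X(E)$, the center $C$ of $E$ lies in
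$\Sigma=\Nlc(X,\fa^{s/m})$. Proposition \ref{key} gives
\[
\dim C\leq\dim\Sigma\leq2r-1.
\]
Let $x$ be a smooth point of $C$. Let $Y\subset X$ be cut out by $2r-1$ general
hyperplanes through $x$, and put $\fb=\fa\cO_Y$. Then $Y$ is a smooth variety of
dimension $d=n-2r+1$ with $K_Y\sim(2r-2)H|_Y$, the set $Y\cap\Sigma$ is finite, and
$T_xY\cap T_xC=0$. The hyperplanes through $x$ have no other base point. So
Bertini's theorem, applied on a log resolution of $\fa$, shows that $\fb\neq0$ and
that $(Y,\fb^{s/m})$ is lc outside $Y\cap\Sigma$.

As $c<s/m$, the ideal $\cJ=\cJ(Y,\fb^c)$ defines a finite subscheme of $Y$. As
$cm<2$, Theorem \ref{nadel} applies with $L=2rH|_Y$ and $M=mH|_Y$. Hence
$H^0(Y,\cO_Y(2r))$ surjects onto $\cO_{Y,x}/\cJ_x$, and Lemma \ref{upper} gives
\begin{equation}\label{length}
\dim_\C\cO_{Y,x}/\cJ_x<2^{d-2}.
\end{equation}

\medskip\noindent
{\it Step} $2$: We derive a contradiction.
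Because $C$ is smooth at $x$ and $T_xY\cap T_xC=0$, there are functions
$u_1,\dots,u_d\in\cO_{X,x}$ which vanish on $C$ and restrict to local coordinates on
$Y$. Then $\ord_E(u_1u_2)\geq2$, so by \eqref{bad} the pair
$(X,\fa^{c/2}(u_1u_2)^{1/2})$, defined near $x$, is not lc at $x$. By
Theorem \ref{adj}, neither is its restriction to $Y$. Thus some prime divisor $G$
over $Y$, whose center contains $x$, satisfies
\[
c\cdot\ord_G(\fb)+\ord_G(u_1u_2)>2A_Y(G).
\]
There are $2^{d-2}$ square-free monomials in $u_3,\dots,u_d$. By \eqref{length},
some non-zero linear combination $h$ of them lies in $\cJ_x$. Therefore
\[
\ord_G(u_1u_2h)>\ord_G(u_1u_2)+c\cdot\ord_G(\fb)-A_Y(G)>A_Y(G),
\]
and $(Y,(u_1u_2h))$ is not lc at $x$. But $u_1u_2h$ has degree at most $1$ in each
of the \'etale coordinates $u_1,\dots,u_d$. This contradicts Lemma \ref{lower}, and
\eqref{claim} follows.

\medskip\noindent
{\it Step} $3$: We apply the two criteria.
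Let $\cM\subset|-mK_X|$ be movable, and let $f_1,f_2$ define two members of $\cM$
with no common component. The base ideal of $\cM$ contains $(f_1,f_2)$, so
\eqref{claim} with $s=2$ shows that $(X,\frac1m\cM)$ is canonical. By
Theorem \ref{criteria} (i), $X$ is birationally superrigid.

Let $D\sim_\Q-K_X$ be effective, and choose $m$ such that $mD$ is the divisor of a
section $f_1$ of $\cO_X(m)$. By \eqref{claim} with $s=1$, the pair $(X,\frac12D)$ is
canonical. By Proposition \ref{key}, we have $\dim\Nlc(X,D)<r\leq n-1$, so the
coefficients of $D$ are at most $1$. Hence $(X,\frac12D)$ is klt, and $X$ is
K-stable by Theorem \ref{criteria} (ii).
\end{proof}

\end{document}
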